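\documentclass[twocolumn,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Phase slips and the optimal scaling of atomic clocks with several ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cascade of atomic ensembles has been predicted to improve the stability of a clock exponentially with the total number of atoms $N$. We determine the scaling when every phase slip is counted. We construct a cascade of entangled ensembles that reduces the long term variance of an oscillator with white frequency noise by $e^{(\pi-o(1))\sqrt N}$. Asymptotically it needs eleven times fewer atoms than the best previous estimate. We also prove that no clock based on Ramsey interrogations gains more than $O(N^{5/2}e^{\pi\sqrt{2N}})$, whatever its states, measurements, schedule and feedback. The atom number of our scheme is thus asymptotically within a factor of two of the optimum.
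\end{abstract}

\maketitle

An atomic clock corrects a local oscillator (LO) using measurements of its phase relative to a set of atoms. The clock improves if the projection noise is reduced by entanglement \cite{wineland,buzek,andre}, or if the Ramsey time is increased. Since the atoms only reveal the phase modulo $2\pi$, the Ramsey time is usually limited by the noise of the LO. Borregaard and S\o rensen \cite{bs} and Rosenband and Leibrandt \cite{rl} proposed to overcome this with a cascade of ensembles, each of which prepares the phase estimate for a slower one. First steps in this direction have been demonstrated \cite{shaw,zheng}. For $m$ ensembles of $n$ uncorrelated atoms, Ref.~\cite{bs} finds that the frequency variance is reduced by a factor $G\sim(\alpha n)^m$ with $\alpha$ a constant, which is exponential in $N=mn$.

This formula leaves out phase slips. Ref.~\cite{bs} chooses Ramsey times for which none occur in a simulated run, and Ref.~\cite{rl} fixes a tolerated probability per cycle. A slip in a fast ensemble is, however, invisible to all slower ones and is never repaired. Kessler \emph{et al.} \cite{kessler} included slips in a Gaussian approximation. They found that extending the Ramsey time by a factor $k$ costs about $(8/\pi^2)\ln(kN^2)\log_2k$ atoms, which corresponds to $\ln G\approx0.92\sqrt N$. This is the best estimate including slips that we know of for Ramsey interrogations. The general bounds of Refs.~\cite{fraas,chabuda} treat a single, periodically interrogated ensemble, and do not tell how far it can be improved.

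In this letter we give a better cascade and show that it is nearly optimal. For every $c<\pi$ and all sufficiently large $N$ it achieves
\begin{equation}\label{eq:scheme}
G\ge e^{c\sqrt N},
\end{equation}
with all slips included and without approximations. The scheme of Ref.~\cite{bs}, even with the best possible parameters and readout, obeys
\begin{equation}\label{eq:old}
\ln G\le2.7\sqrt N+O(\ln N).
\end{equation}
Finally, every clock based on Ramsey interrogations obeys
\begin{equation}\label{eq:limit}
G\le CN^{5/2}e^{\pi\sqrt{2N}},
\end{equation}
with $C$ an absolute constant. (Below, $C$ may change from line to line.) The true scaling is therefore root-exponential. A gain $G$ requires between $\ln^2G/(2\pi^2)$ and $\ln^2G/\pi^2$ atoms to leading order, compared with $(8/\ln2)\ln^2G/\pi^2$ in Ref.~\cite{kessler}.

We first specify the model. The phase $\theta(t)$ of the free running LO relative to the atoms is a Brownian motion with $\avg{\theta(t)^2}=\gamma t$. As in Ref.~\cite{bs}, we neglect atomic decoherence and the duration of pulses and measurements. An \emph{interrogation} prepares $n$ atoms in any state at a time $t$, lets them evolve freely until $t'$, and performs any measurement with finitely many outcomes $y$. Corrections to the LO are known and commute with the free evolution, so they can be absorbed in the measurement. The probability $p(y|W)$ is then a nonnegative trigonometric polynomial of degree at most $n$ in $W=\theta(t')-\theta(t)$.

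A \emph{Ramsey clock} performs finitely many interrogations in any finite time, with at most $N$ atoms in use at once. Interrogations may overlap, but each starts in a product with the other atoms. Their times, sizes, states and measurements may depend on all earlier outcomes and on random numbers. A \emph{cascade} is the special case where $m$ ensembles are interrogated back to back from $t=0$ with fixed Ramsey times $T_1<\dots<T_m$, each dividing the next. If $\hat\theta$ is the total phase correction after a time $\tau$ and $\omega$ is the transition frequency, the stability is
\begin{equation}\label{eq:G}
\sigma^2(\tau)=\frac{\avg{(\theta(\tau)-\hat\theta)^2}}{\omega^2\tau^2}=\frac{\gamma}{G\omega^2\tau}.
\end{equation}
We consider $G$ for $\tau\to\infty$. Our lower bounds hold for its lower limit and our upper bounds for its upper limit.

We now describe the scheme. It is a cascade with $T_j=a^{j-1}T_1$ for an integer $a$. Each ensemble is prepared in a symmetric state and read out by the covariant phase measurement \cite{buzek}. The result is $W+x$ modulo $2\pi$, where the errors $x\in(-\pi,\pi]$ are independent of $\theta$ and of each other. They have an even density $q(x)$, which is set by the state. For ensemble $j\ge2$ we choose the branch of the result that is closest to the sum of the $a$ estimates made by ensemble $j-1$ during the same period. For the first ensemble we choose the branch closest to zero. The estimates of ensemble $m$ add up to $\hat\theta$.

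An interrogation of ensemble $j$ with error $x$ inherits the slips of the faster ensembles and adds $s_j$ new ones. Here $s_j$ is the integer nearest to $\xi_j/2\pi$, with
\begin{equation}\label{eq:xi}
\xi_1=-W-x,\qquad \xi_j=\sum_{k=1}^ax'_k-x\quad(j\ge2),
\end{equation}
where the $x'_k$ are the errors of ensemble $j-1$. When $\tau$ is a multiple of $T_m$, the error $\hat\theta-\theta(\tau)$ is exactly the sum of the errors of ensemble $m$ plus $2\pi$ times the sum of all the $s_j$. For fixed $j$ the slips are independent and have zero mean. The triangle inequality for standard deviations thus gives
\begin{equation}\label{eq:budget}
\sqrt{\frac\gamma G}\le\sqrt{\frac{\avg{x^2}_m}{T_m}}+2\pi\sum_{j=1}^m\sqrt{\frac{\avg{s_j^2}}{T_j}}.
\end{equation}

Eq.~\eqref{eq:xi} shows which states are useful. A slip requires errors whose magnitudes add up to $\pi$, and this may be one large error or $a$ small ones. A Gaussian $q$ suppresses the first possibility far more than the second. The states used to minimize the tail probability in phase estimation \cite{imai} do the opposite. We suppress all possibilities equally by giving $q$ an exponential tail. In the supplemental material we show that for each $\epsilon>0$, each sufficiently small $x_0$ and all $\Lambda\ge1$ there is a state with
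\begin{align}
q(x)&\le C_0\,n\,e^{-\Lambda(|x|-x_0)_+},\label{eq:tail}\\
n&\le(1+\epsilon)\frac{2\Lambda}\pi\ln\frac1{x_0}+C_0.\label{eq:cost}
\end{align}
Here $z_+=\max(z,0)$, and $C_0$ depends only on $x_0$. The atom number grows only logarithmically with the range of errors that is covered.

We fix a small $\epsilon$, set $x_0=\epsilon\pi/(a+1)$, and take $a$ so large that Eqs.~\eqref{eq:tail}--\eqref{eq:cost} apply, $\ln(1/x_0)\le(1+\epsilon)\ln a$, and $\ln a\ge\pi$. Slow ensembles have fewer opportunities to slip, so we give them fewer atoms by choosing
\begin{equation}
\Lambda_j=\frac{(m+1-j)\ln a}{(1-\epsilon)\pi},\qquad T_1=\frac1{\gamma\Lambda_1^2}.
\end{equation}
Since $\Lambda_j\ge1$ we have $s_j^2\le e^{\Lambda_j(|\xi_j|-\pi)}$. By Eq.~\eqref{eq:tail}, every error in $\xi_j$ has $\avg{e^{\Lambda_j|x|}}\le2\pi C_0Ne^{\Lambda_jx_0}$. For the first ensemble we also use $\avg{e^{\Lambda_1|W|}}\le2\sqrt e$. Hence
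\begin{equation}\label{eq:slips}
\avg{s_j^2}\le(C_1N)^{a+1}e^{-(1-\epsilon)\pi\Lambda_j}=(C_1N)^{a+1}a^{j-1-m},
\end{equation}
with $C_1$ independent of $N$ and $m$. Every term in Eq.~\eqref{eq:budget} is now at most $\sqrt{\gamma a^{-m}}$ times a fixed power of $N$, so $\ln G\ge m\ln a-O(\ln N)$. Summing Eq.~\eqref{eq:cost} over the ensembles, the scheme uses at most
\begin{equation}
\frac{(1+\epsilon)^2}{1-\epsilon}\,\frac{(m\ln a)^2}{\pi^2}+O(m)
\end{equation}
atoms. Taking the largest $m$ for which this does not exceed $N$ proves Eq.~\eqref{eq:scheme}, since $\epsilon$ was arbitrary. The result also holds for $1/f$ noise with a low frequency cutoff \cite{SM}.

The same analysis improves the result of Ref.~\cite{bs} in its own variables. Let $G_*$ be the best gain of a cascade of $m$ ensembles with $n\ge2$ atoms each, and let $\lambda=(2m+8)\ln n$. For $n^2\ge\lambda^3$ we find \cite{SM}
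\begin{equation}\label{eq:equal}
C^{-1}\left(n^2/\lambda^3\right)^m\le G_*\le C\left(4n^2\right)^m.
\end{equation}
For fixed $m$ the optimal stability therefore scales as $n^{-m}$ up to logarithms, instead of $n^{-m/2}$.

We next turn to the limit in Eq.~\eqref{eq:limit}. It rests on a sum rule. Let $H(\Delta)$ be the relative entropy between the outcomes of one interrogation at the phases $W$ and $W+\Delta$. For every state, measurement and $W$,
\begin{equation}\label{eq:sumrule}
\int_0^{2\pi}\frac{H(\Delta)\,\dd\Delta}{4\sin^2(\Delta/2)}\le\pi n.
\end{equation}
Entanglement can move sensitivity from one $\Delta$ to another, but it cannot raise this bound.

Now add to the LO frequency a Lorentzian pulse of area $2\pi$ and width $\ell$. Let $\kappa(\ell)$ be the relative entropy between the measurement records with and without the pulse, averaged over its position and sign. When we also integrate over $\ln\ell$, each interrogation sees phase shifts with precisely the weight in Eq.~\eqref{eq:sumrule}. The result is
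\begin{equation}\label{eq:scales}
\int_0^\infty\kappa(\ell)\,\frac{\dd\ell}\ell\le\pi^2N,
\end{equation}
so the atoms must be shared between the time scales on which a slip can occur. Up to powers of $N$, pulses of width $\ell\ge1/\gamma$ go unnoticed at a rate of at least $e^{-\kappa(\ell)}/\ell$. A gain $G$ thus requires $\kappa(\ell)\gtrsim\ln G-\ln\gamma\ell$ on all these scales, and Eq.~\eqref{eq:scales} gives $\frac12\ln^2G\lesssim\pi^2N$. The supplemental material turns this outline into a proof. The bound remains valid if the LO has any other independent noise in addition to the white noise.

In conclusion, phase slips turn the exponential improvement of Refs.~\cite{bs,rl} into a root-exponential one for every Ramsey clock. Ensembles of decreasing size with exponential error tails reach $\ln G\simeq\pi\sqrt N$, and no Ramsey clock can exceed $\pi\sqrt{2N}$. We have not closed this last gap. It arises because our cascade slips once its errors add up to $\pi$, whereas the bound pays for hiding a full $2\pi$. The results are asymptotic, and we make no claim about the best protocol for a few atoms. The limit does not cover ensembles with different transition frequencies, or pulses and weak measurements during the free evolution \cite{rl,shiga,direkci}. It shows that exponential scaling at long times requires going beyond Ramsey interrogations in some such way.

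\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental material: Phase slips and the optimal scaling of atomic clocks with several ensembles}

Here we construct the states used in the letter and extend the scheme to other noise spectra. We then prove the sum rule and the limit in Eq.~\eqref{eq:limit}. The last section proves Eqs.~\eqref{eq:equal} and \eqref{eq:old}.

\section{States with exponential tails}

Let $|k\rangle$ be the symmetric state of $n$ atoms with $k$ excitations. The state $\sum_k\psi_k|k\rangle$ evolves into $\sum_k\psi_ke^{ikW}|k\rangle$. We draw a uniformly random angle $\chi$ and measure in the basis $(n+1)^{-1/2}\sum_ke^{iky}|k\rangle$ with $y=\chi+2\pi l/(n+1)$, $l=0,\dots,n$. The error $x=y-W$ then has the density
\begin{equation}
q(x)=\frac1{2\pi}\Big|\sum_{k=0}^n\psi_ke^{-ikx}\Big|^2\le\frac{n+1}{2\pi}.
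\end{equation}
If $A(x)$ is a real even or odd polynomial of degree $n$ in $\cos(x/2)$, then $e^{-inx/2}A(x)$ is a polynomial of degree $n$ in $e^{-ix}$. Hence there is a state with $q\propto A^2$. We take a product of Dolph--Chebyshev windows \cite{dolph} with different widths, in the spirit of Ingham's construction of rapidly decaying Fourier transforms \cite{ingham}:
\begin{equation}\label{eq:A}
A(x)=\cos^{\nu_0}(x/2)\prod_{k=0}^{M-1}\mathcal T_\nu\Big(\sqrt{1+u_k^2}\,\cos(x/2)\Big),\qquad n=\nu_0+M\nu.
\end{equation}
Here $\mathcal T_\nu$ is the Chebyshev polynomial of degree $\nu$.

Consider one factor, and put $u=\tan(|x|/2)$ and $b_k=\operatorname{arsinh}u_k$. At $x=0$ the factor equals $\cosh\nu b_k$. For $u\ge u_k$ its modulus is at most 1. For $u<u_k$ it equals $\cosh\nu b$ with $\tanh b=(1-u^2/u_k^2)^{1/2}\tanh b_k$, and the convexity of $\operatorname{artanh}$ gives $b\le(1-u^2/u_k^2)^{1/2}b_k$. In both cases the factor, divided by its value at $x=0$, has modulus at most
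\begin{equation}\label{eq:cheb}
2e^{-\nu b_kh(u/u_k)},\qquad h(z)=1-\sqrt{(1-z^2)_+}.
\end{equation}
The function $h$ is nondecreasing, satisfies $0\le h(z)\le\min(1,z^2)$, and has $\int_0^\infty h(z)z^{-2}\dd z=\pi/2$.

Let $\delta=[\ln(1/x_0)]^{-1/2}$, $w=\pi x_0/4$ and $u_k=\delta e^{-k\delta}$. Let $M$ be the least integer with $u_{M-1}\le w$, so that $M\delta\le\ln(1/x_0)+O(1)$. With $v=|x|/2\le u$, monotonicity of $h$ on the intervals $[u_k,u_ke^\delta]$ gives
\begin{equation}
(e^\delta-1)\sum_ku_kh(u/u_k)\ge\int_w^\delta h(v/u')\,\dd u'\ge\frac{\pi v}2-w-\frac{v^2}\delta.
\end{equation}
We also have $b_k\ge u_k/\sqrt{1+\delta^2}$ and $\cos^2(x/2)\le e^{-x^2/4}$. Define $\beta=2\nu/[(e^\delta-1)\sqrt{1+\delta^2}]$ and choose $\nu_0=\lceil\beta/\delta\rceil$, so that the first factor in Eq.~\eqref{eq:A} cancels the quadratic term. Since also $h\ge0$, we obtain
\begin{equation}
q(x)=q(0)\frac{A(x)^2}{A(0)^2}\le4^M\,\frac{n+1}{2\pi}\exp\Big[-\frac{\pi\beta}4(|x|-x_0)_+\Big].
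\end{equation}
Taking the least $\nu$ with $\pi\beta/4\ge\Lambda$ gives Eq.~\eqref{eq:tail}. The number of atoms is
\begin{equation}
n\le\frac{2\Lambda}\pi\Big[M(e^\delta-1)\sqrt{1+\delta^2}+\frac2\delta\Big]+C_0\le\frac{2\Lambda}\pi\,[1+O(\delta)]\ln\frac1{x_0}+C_0,
\end{equation}
which is Eq.~\eqref{eq:cost} because $\delta\to0$ as $x_0\to0$.

\section{Other noise spectra}

Let the frequency noise be stationary and Gaussian with zero mean, and let the modulus of its autocorrelation function have a finite integral $\Gamma$. This includes white noise plus noise with a spectrum proportional to $(f^2+f_0^2)^{-1/2}$. We run the same scheme with $\gamma$ replaced by $\Gamma$. Since $\avg{W^2}\le\Gamma T_1$, Eq.~\eqref{eq:slips} still holds.

Only the slips $s_1$ depend on the LO, and these are now correlated. Let $\rho_k$ be the correlation coefficient of two phases $W$ that are $k$ cycles apart. Gebelein's inequality \cite{gebelein} states that $|\mathrm{Cov}(g(W),g(W'))|\le|\rho|\,\mathrm{Var}\,g(W)$ for identically distributed, jointly Gaussian $W,W'$ with correlation $\rho$. Applied to $g(W)=\avg{s_1|W}$, it shows that $\avg{s_1^2}$ in Eq.~\eqref{eq:budget} is multiplied by at most $\sum_k|\rho_k|\le\Gamma T_1/\avg{W^2}$. For a fixed spectrum $\avg{W^2}/T_1^2$ is bounded away from zero as $T_1\to0$. The factor is therefore $O(1/T_1)=O(N)$, and Eq.~\eqref{eq:scheme} is unchanged.

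\section{Sum rules}

Eq.~\eqref{eq:sumrule} is a form of Jensen's formula. Fix an outcome with $p(y|W)>0$ and put $u=\tan(\Delta/2)$. Since $p$ has degree at most $n$, there are complex numbers $c_k$ such that
\begin{equation}
\frac{p(y|W+\Delta)}{p(y|W)}=\frac{\prod_{k=1}^{2n}(1-c_ku)}{(1+u^2)^n}.
\end{equation}
We use $\dd\Delta/[4\sin^2(\Delta/2)]=\dd u/(2u^2)$ and the integral $\int_0^\infty u^{-2}\ln|1-c^2u^2|\,\dd u=\pi|\mathrm{Im}\,c|$. They give
\begin{equation}
\int_0^\pi\ln\frac{p(y|W)^2}{p(y|W+\Delta)\,p(y|W-\Delta)}\,\frac{\dd\Delta}{4\sin^2(\Delta/2)}=\pi n-\frac\pi2\sum_k|\mathrm{Im}\,c_k|\le\pi n.
\end{equation}
Multiplying by $p(y|W)$ and summing over $y$ proves Eq.~\eqref{eq:sumrule}.

Next we define the slip. The Lorentzian pulse of area $2\pi$, familiar from the theory of minimal current noise \cite{levitov}, has the phase profile $\alpha(z)=\pi+2\arctan z$. We need a slip of finite duration, so we cut off its tails. Fix $0<\epsilon\le1/4$, let $\tilde\alpha$ be $\alpha$ clipped to the interval $[\pi\epsilon,2\pi-\pi\epsilon]$, and put
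\begin{equation}
\phi_{t_0,\ell}(t)=\frac{\tilde\alpha\big((t-t_0)/\ell\big)-\pi\epsilon}{1-\epsilon}.
\end{equation}
This function rises from 0 to $2\pi$ within the interval $|t-t_0|\le\ell/\epsilon$, which we call the \emph{span} of the slip.

Consider an interrogation from $t$ to $t'=t+T$. The slip shifts its phase by $\Delta=\phi_{t_0,\ell}(t')-\phi_{t_0,\ell}(t)$. Let $z<z'$ be the values of $(t-t_0)/\ell$ at the two ends, and let $\alpha<\alpha'$ be the corresponding angles. A change of variables gives
\begin{equation}\label{eq:measure}
\frac1T\,\frac{\dd t_0\,\dd\ell}\ell=\frac{\dd z\,\dd z'}{(z'-z)^2}=\frac{\dd\alpha\,\dd\alpha'}{4\sin^2[(\alpha'-\alpha)/2]}.
\end{equation}
We bound the density of $d=\tilde\alpha'-\tilde\alpha=(1-\epsilon)\Delta$ under this measure. Pairs with both angles clipped have $\Delta=0$ or $2\pi$, where $H=0$, and can be dropped. Pairs with neither angle clipped contribute $[2\pi(1-\epsilon)-d]/[4\sin^2(d/2)]$. Pairs with exactly one angle clipped contribute
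\begin{equation}
2\int_d^{d+\pi\epsilon}\frac{\dd v}{4\sin^2(v/2)}\le\frac{8\pi\epsilon}{4\sin^2(d/2)}.
\end{equation}
The inequality holds because $v$ lies in the first half of $[d,2\pi]$, where concavity gives $\sin(v/2)\ge\frac12\sin(d/2)$. Concavity also gives $\sin(d/2)\ge(1-\epsilon)\sin(\Delta/2)$. The density $\rho$ of $\Delta$ therefore satisfies
\begin{equation}
\rho(\Delta)\le\frac{2\pi-\Delta+8\pi\epsilon/(1-\epsilon)}{4\sin^2(\Delta/2)},\qquad\frac{\rho(\Delta)+\rho(2\pi-\Delta)}2\le\frac{\pi(1+6\epsilon)}{4\sin^2(\Delta/2)}.
\end{equation}
Since $H$ is nonnegative and $2\pi$-periodic, Eq.~\eqref{eq:sumrule} now implies
\begin{equation}\label{eq:one}
\int_0^\infty\frac{\dd\ell}\ell\int_{-\infty}^\infty\dd t_0\,\frac{H(\Delta)+H(-\Delta)}2\le\pi^2(1+6\epsilon)\,nT.
\end{equation}

Let $Y$ be the complete record up to time $\tau$, including the random numbers. Let $\kappa(\ell)$ be the relative entropy of the law of $Y$ given $\theta$ with respect to its law given $\theta\pm\phi_{t_0,\ell}$, averaged over $\theta$, over the sign, and over $t_0\in[0,\tau]$. Order the interrogations by their readout. The record preceding the $i$th outcome determines its times, state and measurement. By the chain rule, the relative entropy is thus the expectation of $\sum_iH_i(\pm\Delta_i)$. This expectation is taken \emph{without} the slip, so the law of the schedule does not depend on $t_0$ or $\ell$, even for an adaptive clock. Every record has $\sum_in_iT_i\le N\tau$, where $T_i$ is the duration of the $i$th interrogation. Eq.~\eqref{eq:one} therefore yields the precise form of Eq.~\eqref{eq:scales},
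\begin{equation}\label{eq:kappa}
\int_0^\infty\kappa(\ell)\,\frac{\dd\ell}\ell\le\pi^2(1+6\epsilon)N.
\end{equation}

\section{Limit of the stability}

We show that unnoticed slips add up to a variance proportional to $\tau$. The method is the standard reduction to many binary tests \cite{tsybakov}. Fix $\ell\ge1/\gamma$, let $L_0=4(N+1)\ell/\epsilon^2$, and assume $\tau\ge L_0$. Divide $[0,\tau]$ into equal blocks of length $L\in[L_0,2L_0]$, and let $\Theta_b$ be the increment of $\theta$ over block $b$.

We give the clock extra information, which can only lower its smallest possible error. We reveal $e^{i\theta(t)}$ at all block boundaries, and at both ends of every interrogation that is not contained in one block. At most $N$ interrogations cross each boundary, so there are at most $(2N+2)\tau/L$ revealed times.

The likelihood of $Y$ is a product of factors $p_i(y_i|W_i)$. By periodicity, the factors of the crossing interrogations are fixed by the revealed values. Every other factor depends only on the increments within one block. The revealed values are equivalent to constraints on the increments within each block separately. Brownian increments in different blocks are independent, and hence they remain independent given $Y$ and the revealed values. With $g_b$ the conditional mean of $\Theta_b$ given this information,
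\begin{equation}\label{eq:add}
\avg{(\theta(\tau)-\hat\theta)^2}\ge\sum_bV_b,\qquad V_b=\avg{(\Theta_b-g_b)^2}.
\end{equation}

Take a slip $\psi=\pm\phi_{t_0,\ell}$ with $t_0$ in block $b$. Only its increments matter. Let $P$ be the joint law of $(\theta,Y)$, and let $Q$ be the law of $(\theta-\psi,Y)$. Let $E$ be the event that the span contains no revealed time. This event depends only on $Y$. On $E$, adding $\psi$ to $\theta$ changes $\Theta_b$ by $\pm2\pi$ and leaves the revealed values, and hence $g_b$, unchanged. Writing $V_b$ once with $P$ and once with $Q$ gives
\begin{equation}\label{eq:two}
V_b\ge\frac12\int_E\big[(\Theta_b-g_b)^2\,\dd P+(\Theta_b\pm2\pi-g_b)^2\,\dd Q\big]\ge\pi^2\int_E\min(\dd P,\dd Q).
\end{equation}
With $Z=\ln(\dd P/\dd Q)$, the last integral is at least $e^{-Z_0}P(E\cap\{Z\le Z_0\})$ for any $Z_0\ge0$.

We now average over $t_0\in[0,\tau]$ and the sign. The mean of $Z$ under $P$ is the relative entropy of the records plus that of the shifted Brownian motion. By the Cameron--Martin formula the latter is
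\begin{equation}
\frac1{2\gamma}\int_0^\tau\dot\psi^2\,\dd t\le\frac\pi{\gamma\ell(1-\epsilon)^2}\le6.
\end{equation}
The negative part of $Z$ has mean at most $\avg{e^{-Z}}\le1$, so $Z_+$ has average mean at most $\kappa(\ell)+7$. Choose $Z_0=[\kappa(\ell)+7]/(1-2\epsilon)$. By Markov's inequality, $Z\le Z_0$ has average probability at least $2\epsilon$. For every record, $E$ fails for at most a fraction $(2N+2)(2\ell/\epsilon)/L\le\epsilon$ of the positions $t_0$. Both conditions thus hold with average probability at least $\epsilon$. Eqs.~\eqref{eq:add} and \eqref{eq:two} give
\begin{equation}\label{eq:rate}
\frac{\avg{(\theta(\tau)-\hat\theta)^2}}{\gamma\tau}\ge\frac{\pi^2\epsilon^3}{8(N+1)}\exp\Big[-\ln\gamma\ell-\frac{\kappa(\ell)+7}{1-2\epsilon}\Big].
\end{equation}

It remains to choose $\ell$. Let $U=\pi\sqrt{2(1+6\epsilon)N}$. There is an $\ell$ with $0\le\ln\gamma\ell\le U$ and $\ln\gamma\ell+\kappa(\ell)\le U$, since otherwise the integral in Eq.~\eqref{eq:kappa} would exceed $U^2/2$. Taking $\epsilon=1/(4\sqrt N)$ we have $(U+7)/(1-2\epsilon)=\pi\sqrt{2N}+O(1)$. Hence every Ramsey clock satisfies
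\begin{equation}
\avg{(\theta(\tau)-\hat\theta)^2}\ge\frac{\gamma\tau}{CN^{5/2}}\,e^{-\pi\sqrt{2N}}\qquad\text{for all}\quad\gamma\tau\ge CN^2e^{\pi\sqrt{2N}}.
\end{equation}
This proves Eq.~\eqref{eq:limit}. If the LO has additional independent noise, we reveal that noise as well. It then only offsets each $W_i$ by a known amount, and the proof is unchanged.

\section{Cascades of equal ensembles}

We begin with the lower bound in Eq.~\eqref{eq:equal}. Use a single Chebyshev factor of degree $n$ with $u_0=\tan(\bar x/2)$, where $\bar x=\lambda/n\le1$. Since $\operatorname{arsinh}u_0\ge\bar x/2$, Eq.~\eqref{eq:cheb} shows that $|x|>\bar x$ has probability at most $4(n+1)e^{-\lambda}$. Choose $\gamma T_1=1/\lambda$ and $a=\lfloor\pi^2n^2/(2\lambda^3)\rfloor-1$, so that $a\ge\max(2,n^2/\lambda^3)$.

Conditioned on being at most $\bar x$ in modulus, the $a+1$ errors in $\xi_j$ are independent and symmetric. By Hoeffding's inequality, $|\xi_j|\ge\pi$ then has probability at most $2\exp\{-\pi^2/[2(a+1)\bar x^2]\}\le2e^{-\lambda}$. As $|s_j|\le a+1\le5n^2$, we obtain $\avg{s_j^2}\le Cn^7e^{-\lambda}=Cn^{-2m-1}$. The same bound holds for $s_1$, which vanishes unless $|x|>\bar x$ or $|W|>2$. Finally $\avg{x^2}\le C\lambda^2/n^2$. Eq.~\eqref{eq:budget} now gives
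\begin{equation}
\frac1G\le C\,\frac{\lambda^3}{n^2a^{m-1}}+Cm^2\lambda\,n^{-2m-1}\le C\Big(\frac{\lambda^3}{n^2}\Big)^m.
\end{equation}

For the upper bounds we use linear slips. Call $\ell\ge1/\gamma$ \emph{admissible} if, for some $j$, it is a multiple of $T_j$ and at most $T_{j+1}$. The first condition is dropped for $j=0$ and the second for $j=m$. We divide each interrogation of ensemble $j+1$ (or the whole run, if $j=m$) into blocks of length $\ell$ and a remainder. The full blocks cover at least half the time. Every interrogation either lies within one piece or has both ends on boundaries. Revealing $e^{i\theta}$ at the boundaries therefore gives Eqs.~\eqref{eq:add} and \eqref{eq:two} for any slip inside a block, without a restriction to $E$.

Let $\psi$ rise linearly by $2\pi$ over the block, or over its first three quarters. We use the inequality $\int\min(\dd P,\dd Q)\ge\frac12(\int\sqrt{\dd P\,\dd Q})^2$ \cite{tsybakov}. The Brownian motion contributes a factor $\exp(-\int\dot\psi^2\dd t/8\gamma)\ge1/C$ to $\int\sqrt{\dd P\,\dd Q}$. Whatever the earlier outcomes, each measurement contributes at least the overlap $f(\Delta_i)$ between the purified atomic states with and without the shift $\Delta_i$. Hence
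\begin{equation}\label{eq:ramp}
G\le C\gamma\ell\prod_if(\Delta_i)^{-2},
\end{equation}
where the product is over the interrogations within one block. For any state we may take $f(\Delta)=\cos(n\Delta/2)$ when $n\Delta\le\pi$. For coherent spin states we may take $f(\Delta)=|\cos(\Delta/2)|^n$.

Put $B=4n^2$ and let the slip fill the block. If $\ell\ge BT_j$, the bound $-\ln\cos^2z\le2z^2$ for $|z|\le\pi/4$ shows that the logarithm of the product is at most $\sum_{i\le j}2\pi^2n^2T_i/\ell\le\pi^2$. In this case $G\le C\gamma\ell$.

We search for such an $\ell$ as follows. Let $J$ be the number of Ramsey times below $1/\gamma$. If $J=0$, then $\ell=1/\gamma$ is admissible and the product is empty. Otherwise we first try the least multiple of $T_J$ that is at least $B/\gamma$, which is at most $2B/\gamma$. If it exceeds $T_{J+1}$ we try $BT_{J+1}$. If this exceeds $T_{J+2}$ we try $BT_{J+2}$, and so on. Each step increases $\ell$ by less than a factor $B$, and $BT_m$ is always admissible. We end with $\gamma\ell\le2B^m$, which proves the upper bound in Eq.~\eqref{eq:equal}.

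Finally consider the scheme of Ref.~\cite{bs}. It has $m$ equal ensembles in coherent spin states and $T_j=a^{j-1}T_1$, and we allow any readout and feedback. If the search above ends within two attempts, then $\ln G=O(\ln N)$. Otherwise $1\le J\le m-2$, $a<B$ and $\gamma T_{J+1}<2B$. The choice $\ell=BT_m$ gives
\begin{equation}\label{eq:b1}
\ln G\le m\ln a+O(\ln N).
\end{equation}
For a second bound define $F(k)=-k\ln\cos^2(\pi/k)$, and note that $kF(k)$ is decreasing for $k>2$. For $a\ge3$ we take $\ell=T_{J+1}$ and let the slip fill the block. For $a=2$ we take $\ell=T_{J+2}$ and let it fill three quarters of the block, so that ensemble $J+1$ sees the shifts $4\pi/3$ and $2\pi/3$. Eq.~\eqref{eq:ramp} then gives $\ln G\le nK_a+O(\ln N)$ with
\begin{equation}
K_a=\sum_{i\ge1}F(a^i)\le\frac{9\ln4}{a-1}\quad(a\ge3),\qquad K_2=2\ln4+\sum_{i\ge0}F(3\cdot2^i)\le5\ln4+12\ln\frac43.
\end{equation}
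In all cases $K_a\ln a<7.2$. The geometric mean of this bound and Eq.~\eqref{eq:b1} is $\ln G\le\sqrt{7.2\,mn}+O(\ln N)$, which proves Eq.~\eqref{eq:old}.

\end{document}
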